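# Gaussian Accuracy for Differential Privacy from a Short Random Seed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Gaussian mechanism answers $d$ counting queries on a finite computer with error about $\sqrt d$, but it needs fresh random bits for every query. All known mechanisms that use polylogarithmically many random bits have error about $d$ or worse.

We show that this loss is unnecessary. We give a polynomial-time mechanism that uses $O(\log^4(d/\varepsilon\delta))$ random bits in total and matches the privacy and accuracy guarantees of the discrete Gaussian, up to a factor arbitrarily close to $1$ and an additive $\delta$. Its privacy holds against unbounded adversaries and rests on no assumption. We also determine the optimal number of bits when running time is ignored. For mechanisms that perturb the query answers, Gaussian accuracy takes $\Theta(\log(1/\delta))$ bits under approximate differential privacy, in the usual range of $\delta$, but $\Omega(d)$ bits under exact concentrated differential privacy. The logarithmic upper bound follows from a derandomization theorem that applies to every differentially private mechanism with finitely many inputs and outputs.

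## 1 Introduction

A useful differentially private algorithm [DMNS06] must be randomized, and a real computer must build its noise out of random bits. Canonne, Kamath, and Steinke [CKS20] showed how to do this for Gaussian noise. The discrete Gaussian $\mathcal N_{\mathbb Z}(0,\sigma^2)$, which gives each integer $y$ a probability proportional to $e^{-y^2/2\sigma^2}$, can be sampled exactly and is essentially as private and as accurate as the continuous one. They end by pointing to the source of the random bits as a remaining concern.

The demand on that source is heavy. The 2020 US Census was estimated to need about 90 terabytes of randomness [GL20]. One can stretch a short seed with a cryptographic generator, but the resulting guarantee is conditional and only covers efficient adversaries [MPRV09].

Canonne, Su, and Vadhan [CSV25] asked how many bits are really needed, taking counting queries as the test case.

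**Definition 1 (Perturbation Mechanism).** A *perturbation mechanism* is a randomized map $A:\mathbb Z^d\to\mathbb Z^d$. Inputs $x,x'$ are *neighbours* if $\|x-x'\|_\infty\le1$. The *error* of $A$ is $\sup_x\big(\frac1d\mathbb E\|A(x)-x\|_2^2\big)^{1/2}$.

Applying a private perturbation mechanism to the answers of $d$ counting queries gives a private algorithm with the same parameters.

Under pure differential privacy the optimal error is of order $d/\varepsilon$, and it was recently attained with $O(\log d)$ random bits [GKKM26]. The reason to use Gaussian noise, however, is that it brings the error down to $\sqrt{d\log(1/\delta)}/\varepsilon$. Every known mechanism with this error uses a nearly linear number of bits or more. We show that polylogarithmically many suffice.

### 1.1 Results

A mechanism $M$ is $(\varepsilon,\delta)$-differentially private (DP) if $\mathbb P[M(x)\in S]\le e^\varepsilon\,\mathbb P[M(x')\in S]+\delta$ for all neighbours $x,x'$ and all events $S$. Gaussian noise is best described by the following notion [DR16, BS16]. Here $\mathrm D_\alpha(P\|P')=\frac1{\alpha-1}\log\sum_yP(y)^\alpha P'(y)^{1-\alpha}$, and $\log$ is the natural logarithm.

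**Definition 2 (Concentrated Differential Privacy).** A pair of distributions $(P,P')$ is *$\rho$-concentrated* if $\mathrm D_\alpha(P\|P')\le\alpha\rho$ and $\mathrm D_\alpha(P'\|P)\le\alpha\rho$ for all $\alpha>1$. A mechanism $M$ is *$\rho$-CDP* if $(M(x),M(x'))$ is $\rho$-concentrated for all neighbours $x,x'$. It is *$\delta$-nearly $\rho$-CDP* if, for all neighbours, $M(x)$ and $M(x')$ are within total variation distance $\delta$ of the two members of a $\rho$-concentrated pair.

Whenever $\rho$-CDP implies $(\varepsilon,\delta_0)$-DP, being $\delta$-nearly $\rho$-CDP implies $(\varepsilon,\delta_0+(1+e^\varepsilon)\delta)$-DP. For example, one may take $\varepsilon=\rho+2\sqrt{\rho\log(1/\delta_0)}$ [BS16].

The discrete Gaussian mechanism adds $Y^*\sim\mathcal N_{\mathbb Z}(0,\sigma^2)^d$ to $x$. It has error at most $\sigma$ and is $\rho$-CDP for $\rho=d/2\sigma^2$ [CKS20]. Our main result reproduces these guarantees from a short seed.

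**Theorem 3 (Gaussian Accuracy from a Short Seed).** *Fix $\gamma\in(0,1]$. Let $\rho=d/2\sigma^2\le1$ and $\beta,\delta\in(0,\frac12)$. There is a perturbation mechanism $A$ with the following properties, where $Y=A(x)-x$ and $x$ is arbitrary.*

1. *$A$ is $\delta$-nearly $(1+\gamma)\rho$-CDP.*
2. *For all $i$ and $t$, we have $\mathbb E[Y_i^2]\le(1+\beta)\sigma^2$ and $\mathbb P[|Y_i|\ge t]\le(1+\beta)\mathbb P[|Y_i^*|\ge t]+\delta$. For all $f_1,\dots,f_d:\mathbb Z\to\mathbb C$ with $|f_i|\le1$,*
$$\Big|\mathbb E\prod_if_i(Y_i)-\mathbb E\prod_if_i(Y_i^*)\Big|\le\beta.$$
3. *$A$ always uses at most $O(\log^4(\sigma/\beta\delta))$ random bits. Its worst-case running time is polynomial in $d$, $\sigma$, $1/\beta$, $\log(1/\delta)$, and the input length.*

In Theorem 3 and Sections 2–5, parameters are rational, and hidden constants and degrees of polynomials may depend on $\gamma$.

**Privacy.** For $\varepsilon\le1$, Theorem 3 gives $(\varepsilon,\delta)$-DP with error $O(\sqrt{d\log(1/\delta)}/\varepsilon)$, which is optimal in the usual range of parameters [SU16]. It uses $O(\log^4(d/\varepsilon\delta))$ bits. Privacy is proved in Section 3.

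**Utility.** Our noise has too little entropy to be close to $Y^*$ in total variation, and its distribution depends on $x$. Even so, item 2 shows that the distribution function of $\|Y\|_\infty$ is within $\beta$ of that of $\|Y^*\|_\infty$. The same holds for the characteristic function of any additive statistic, such as a weighted sum of errors. Utility is proved in Section 4.

**Sampling.** The mechanism is a deterministic polynomial-time function of its input and its seed, so it meets the strict finite-computer standard of Balcer and Vadhan [BV18]. The count includes every random bit, public or secret. The sampler is in Section 5. It works for general non-adaptive compositions (Theorem 4) and for queries of bounded Euclidean sensitivity (Corollary 14).

**The optimal number of bits.** In Section 6 we set running time aside. Any DP mechanism on a finite set $\mathcal D$ of datasets can be imitated, with almost no loss, using $\log_2\log|\mathcal D|$ expected bits plus terms logarithmic in the other parameters (Theorem 15). For Gaussian accuracy this gives $O(\log(d/\varepsilon\delta))$ bits, and we prove a matching lower bound (Corollary 18). We also show that the word "nearly" cannot be removed from Theorem 3: exact CDP at this accuracy needs $\Omega(d)$ bits (Theorem 16).

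These results have limits. The constants and the degree of the polynomial are large, so we do not propose the mechanism for deployment. We do not treat adaptively chosen queries. Our lower bounds concern perturbation mechanisms, not algorithms that inspect the dataset in other ways. We do not know whether the exponent $4$ can be lowered to $1$ in polynomial time.

### 1.2 Related Work

The table compares mechanisms for $d$ counting queries at $\varepsilon=1$ and $\delta=1/\mathrm{poly}(d)$. The parameter $s\in[1,d]$ is free, and $\tilde O$ hides logarithmic factors.

| Mechanism | Error | Random bits | Polynomial time |
|---|---|---|---|
| Discrete Gaussian [CKS20] | $O(\sqrt{d\log d})$ | $\tilde\Theta(d)$ | yes |
| [CSV25] | $\tilde O(s\sqrt d)$ | $\tilde O(d/s)$ | no |
| [Ghe26] | $\tilde O(s\sqrt d)$ | $\tilde O(d/s)$ | yes |
| Dithered Gaussian [KP26] | $O(\sqrt{d\log d})$ | $O(d)$ secret bits | yes |
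| [GKKM26], pure DP | $O(d)$ | $O(\log d)$ | no |
| [GKKM26], pure DP | $O(d\log d)$ | $O(\log d)$ | yes |
| **Theorem 3** | $O(\sqrt{d\log d})$ | $O(\log^4d)$ | yes |
| **Corollary 18** | $O(\sqrt{d\log d})$ | $O(\log d)$ | no |

The earlier low-randomness mechanisms round to a partition of $\mathbb R^d$, or select one of its cells. Canonne, Su, and Vadhan also prove a lower bound of $\log_2d-O(1)$ bits for arbitrary algorithms when $\varepsilon\le1/d$ and $\delta\le 1/6d^2$. Kalinin and Pagh [KP26] prove a one-dimensional entropy lower bound. Hopkins and Moran [HM25] relate the randomness complexity of statistical tasks to stability.

The closest technique is the Poisson private representation of Liu, Chen, Özgür, and Li [LCÖL24]. It compresses the output of a private mechanism by making a soft choice among publicly sampled candidates, and our marks are a variant of that idea. Their method uses unlimited shared randomness, takes time exponential in the mutual information between input and output, and multiplies $\varepsilon$ by more than $2$ under pure DP. Feldman and Talwar [FT21] compress local randomizers under computational assumptions. We need a step whose loss is small enough that it can be repeated $\log d$ times.

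Several other ingredients are borrowed. Merging and resampling weighted lists along a tree appears in divide-and-conquer sequential Monte Carlo [LJN+17]. Using one hash function per level follows Nisan [Nis92]. Fixing public randomness by a union bound over inputs follows Newman [New91]. The insight that randomized rounding can be stable at the Euclidean scale, with Hellinger distance as the right measure, is due to Kindler, O'Donnell, Rao, and Wigderson [KORW08]. Our lower bounds adapt a Brunn–Minkowski argument for secluded partitions [WDPRV23].

## 2 The Mechanism

We derive Theorem 3 from a statement about composition.

**Theorem 4 (Composition from a Short Seed).** *Fix $\gamma\in(0,1]$. Let $\rho\in(0,1]$, $\kappa\in[1,d]$, and $\beta,\delta\in(0,\frac12)$. Let $M_1,\dots,M_d$ be mechanisms with outputs in $[n]$ whose output probabilities can be computed to $b$ digits in time polynomial in $b$, $n$, and the input length. Call a pair of inputs $x,x'$ balanced if each pair $(M_i(x),M_i(x'))$ is $\rho_i$-concentrated, where $\sum_i\rho_i\le\rho$ and $\max_i\rho_i\le\kappa\rho/d$. There is a mechanism $M$ with outputs in $[n]^d$ such that:*

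1. *For each balanced pair, $M(x)$ and $M(x')$ are within total variation distance $\delta$ of a $(1+\gamma)\rho$-concentrated pair.*
2. *For all $x$, $i$, and $S\subseteq[n]$, we have $\mathbb P[M(x)_i\in S]\le(1+\beta)\mathbb P[M_i(x)\in S]+\delta$. For all $f_i:[n]\to\mathbb C$ with $|f_i|\le1$,*
$$\Big|\mathbb E\prod_if_i(M(x)_i)-\prod_i\mathbb Ef_i(M_i(x))\Big|\le\beta.$$
3. *$M$ always uses at most $O(\kappa\log^4(dn/\rho\beta\delta))$ random bits, and time polynomial in $d$, $n$, $1/\rho$, $1/\beta$, $\log(1/\delta)$, and the input length.*

The idea is to *thin* the output distribution. A hash function keeps each possible output with probability $2^{-j}$, and the weight of each survivor is multiplied by $2^j$. If $2^{-j}$ is proportional to the probability of the output, then few outputs survive and few bits are needed to choose among them. But that probability depends on the data. We therefore add noise to $j$ and make it part of the output, calling it the *mark*. The thinning is then independent of the data, so it changes no likelihood ratio.

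Thinning all of $[n]^d$ at once would take exponential time. Instead we combine the mechanisms two at a time along binary trees, and thin at every node. Noise of scale $K$ in the mark costs a factor $1+1/K^2$ in privacy per level, and leaves $e^{O(K^2)}\mathrm{poly}(d)$ relevant survivors. Both costs are acceptable when $K^2$ is of order $\log d$.

### 2.1 Marks

Fix $\mu,g\in(0,1]$ and $K\ge0$. Let $G_0$ be standard normal and let $E_1,E_2$ be exponential with mean $1$, all independent. For $w\in(0,1]$ define
$$G=KG_0-\frac{K^2}2+E_1-\frac{E_2}g,\qquad I_w=\Big\lfloor\log_2\frac{\mu e^G}w\Big\rfloor.$$
Let $\varphi_w$ be the distribution of $I_w$. The normal term will control the average privacy cost of a mark, and the exponential terms will control its worst-case cost.

**Lemma 5 (Marks).** *Let $w,w'\in(0,1]$ and $s=\log(w/w')$.*

*(a) $2^iw\,\varphi_w(i)\le\mu$ for all $i\in\mathbb Z$.*

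*(b) For every nonempty $S\subseteq\mathbb Z$, the number $\log\frac{w\varphi_w(S)}{w'\varphi_{w'}(S)}$ lies between $0$ and $(1+g)s$.*

*(c) If $K>0$, then $\sum_i\sqrt{\varphi_w(i)\varphi_{w'}(i)}\ge1-s^2/8K^2$.*

*(d) Let $\eta\in(0,1)$ and $t=t(\eta):=\frac2g(K^2+\log\frac3\eta)$. Then $\mathbb P[|G|>t]\le\eta$. With probability at least $1-2\eta$, the value $i=I_w$ satisfies both $2^i\le e^t/w$ and $2^iw\,\varphi_w(i)\ge\mu e^{-4t}$.*

*Proof.* (a) For every real $u$,
$$\mathbb P[G\ge u]\le\mathbb P\big[E_1\ge u-KG_0+K^2/2\big]\le\mathbb E\,e^{-u+KG_0-K^2/2}=e^{-u}.$$
The event $I_w=i$ forces $G\ge\log(2^iw/\mu)$, which gives the claim.

(b) By symmetry assume $s\ge0$. The density $\psi$ of $E_1-E_2/g$ is proportional to $\min\{e^{-u},e^{gu}\}$, so $e^{-s}\le\psi(u+s)/\psi(u)\le e^{gs}$. Convolution preserves these inequalities, so they hold for the density $\psi_G$ of $G$. Finally, $\varphi_w(S)=\int_\Omega\psi_G(u+\log w)\,du$ for a set $\Omega$ that does not depend on $w$.

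(c) The left side is a Bhattacharyya coefficient, which cannot decrease under postprocessing. The variable $I_w$ is a postprocessing of $KG_0-\log w$. For the two normal distributions involved, the coefficient is $e^{-s^2/8K^2}$.

(d) We have $\mathbb P[G>t]\le e^{-t}\le\eta/3$. Since $\mathbb Ee^{-gG/2}\le2e^{K^2}$, Markov's inequality gives $\mathbb P[G<-t]\le2\eta/3$. If $|G|\le t$, then $\mu e^{-t}/2\le2^iw\le\mu e^t$, which leaves at most $3t+2$ values of $i$. Those with $\varphi_w(i)<\eta/(3t+2)$ have total probability at most $\eta$. The others satisfy
$$2^iw\,\varphi_w(i)\ge\frac{\mu e^{-t}\eta}{6t+4}\ge\mu e^{-4t},$$
because $\eta\ge e^{-t}$ and $t>2$. ∎

### 2.2 The Ideal Mechanism

By adding constant mechanisms and keeping $\kappa/d$ fixed, we may assume that $d$ is a power of two. For a large absolute constant $C$, set
$$N=\Big\lceil\frac{Cdn\log(2/\delta)}{\gamma\rho\beta}\Big\rceil,\qquad p=2\lceil10\log_2(N/\delta)\rceil,\qquad\eta=N^{-10},\qquad\xi=d^2\eta.$$
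We will often use that $p\le N$, $\xi\le N^{-8}$, and $2^{-p}\le\delta\eta^2$.

Let $m$ be the least power of two with $m\ge(5120/\gamma)^2\kappa p^3$. If $m\ge d$, then Theorem 4 follows by sampling each $M_i(x)$ independently, to within total variation $2^{-p}$, from $O(p)$ bits. So assume $m<d$. Place the $d$ mechanisms at the leaves of $m$ complete binary trees of height $h=\log_2(d/m)$. Leaves have level $0$.

We use Lemma 5 with
$$g=\tfrac1{20},\qquad K^2=8h/\gamma,\qquad\mu=(\eta/4p)^2,$$
and we put $\theta=\mu e^{-4t(\eta)}$. Since $t(\eta)=O(\log N)$, there is an integer $J=O(\log N)$ with $2^J\ge e^{t(\eta)}/\theta^2$. The *mark* equals $I_w$ if $1\le I_w\le J$, and $0$ otherwise. Let $\pi_w$ be its distribution. Mark $0$ will mean "do not thin".

A *transcript* at a leaf is an element of $[n]$. A transcript at an internal node $v$ with children $L,R$ is a triple $c=(c_L,c_R,j)$, where $c_L,c_R$ are transcripts at the children and $j\in\{0,\dots,J\}$.

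For hashing we use the generator of Naor and Naor [NN93]. From a seed of length $O(\log(kb/\zeta))$ it produces $2^b$ bits, such that each nonempty $\pm1$-valued parity of at most $k$ bits has expectation at most $\zeta$ in absolute value. Each bit is computable in time $\mathrm{poly}(k,b,\log(1/\zeta))$.

Each level $\ell\in[h]$ gets an independent seed, with $k=pJ$, $b=O(d\log N)$, and $\zeta=(2^{-J}\eta/16)^p$. This seed has length $O(p\log N)$. It assigns $J$ bits to each pair $(v,c)$ with $v$ at level $\ell$. For a transcript $c$ with mark $j$, let $H_v(c)=2^j$ if the first $j$ of its bits are zero, and let $H_v(c)=0$ otherwise.

Given the seeds and an input $x$, we define weights. At leaf $i$, let $W_i^x(c)=\mathbb P[M_i(x)=c]$. At an internal node, let
$$w=W_L^x(c_L)\,W_R^x(c_R),\qquad V_v^x(c)=w\,\pi_w(j),\qquad W_v^x(c)=V_v^x(c)\,H_v(c),$$
with $V_v^x(c)=0$ if $w=0$. By Lemma 5(a), $2^jV_v^x(c)\le\mu$ whenever $j\ge1$. By induction, all weights lie in $[0,1]$. The total weight $Z_v^x=\sum_cW_v^x(c)$ is positive, since mark $0$ is never thinned.

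The *ideal mechanism* draws the $h$ seeds. Then, independently for each root $v$, it draws a transcript $c$ with probability $W_v^x(c)/Z_v^x$. It outputs the $d$ leaf values of these transcripts.

### 2.3 Good Seeds

**Lemma 6 (Thinning).** *Fix a level, and let probabilities be over its seed.*

*(a) Let $v$ be a node of this level. Let $a(c)$ be complex numbers with $\sum_c|a(c)|\le4$, and with $2^j|a(c)|\le\mu$ whenever the mark $j$ of $c$ is positive. Then, except with probability $2^{7-p}$,*
$$\Big|\sum_ca(c)H_v(c)-\sum_ca(c)\Big|\le\eta.\tag{1}$$

*(b) For any set of at most $p$ nodes $v$ of this level, and any transcripts $c_v$, we have $\mathbb E\prod_vH_v(c_v)\le1+\eta$.*

*Proof.* The variable $H_v(c)$ is the sum of all $2^j$ parities of its first $j$ bits, including the empty parity. So a product of at most $p$ factors of the form $H$ or $H-1$ is a sum of at most $2^{Jp}$ parities of at most $pJ$ bits. Its expectation is therefore within $2^{Jp}\zeta=(\eta/16)^p$ of its value under uniform bits. Under uniform bits the $H_v(c)$ are independent with mean $1$. This proves (b).

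For (a), first take real $a(c)$ and let $X=\sum_ca(c)(H_v(c)-1)$. Under uniform bits the summands are independent, centred, and bounded by $\mu$, and their variances sum to at most $4\mu$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we get $\mathbb E\cosh(X/\sqrt\mu)\le e^4$. As $p$ is even,
$$\mathbb EX^p\le e^4p!\,\mu^{p/2}\le e^4(\eta/4)^p.$$
Switching to the generator adds at most $4^p(\eta/16)^p=(\eta/4)^p$. Hence $\mathbb P[|X|>\eta/2]\le(e^4+1)2^{-p}\le2^{6-p}$. Apply this to the real and imaginary parts. ∎

Fix inputs $x,x'$ and functions $f_i$ as in Theorem 4. Let $f_v(c)$ be the product of the $f_i$ over the leaf values of $c$. Let $\mathcal E_\ell$ be the event that (1) holds at every internal node of level at most $\ell$ for these five choices of $a$:
$$V_v^x,\qquad V_v^{x'},\qquad\Big(\sqrt{V_v^x}-\sqrt{V_v^{x'}}\Big)^2,\qquad V_v^xf_v,\qquad V_v^x\cdot\mathbf 1[2^jV_v^x<\theta].\tag{2}$$
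The event $\mathcal E_\ell$ depends only on the first $\ell$ seeds, and $\mathcal E_0$ always holds.

**Lemma 7 (Good Seeds).** *On $\mathcal E_\ell$, we have $|Z_v^x-1|\le\xi$ and $|Z_v^{x'}-1|\le\xi$ at all nodes of level at most $\ell$. Moreover, $\mathbb P[\mathcal E_h]\ge1-\delta\eta$.*

*Proof.* We have $\sum_cV_v^x(c)=Z_L^xZ_R^x$. If both factors are within $z\le1$ of $1$, then (1) puts $Z_v^x$ within $3z+\eta$ of $1$. By induction the deviation at level $\ell$ is at most $4^\ell\eta\le\xi$. The same holds for $x'$.

The coefficients (2) at level $\ell$ depend only on the lower seeds. On $\mathcal E_{\ell-1}$ they satisfy the hypotheses of Lemma 6(a). So $\mathcal E_h$ fails with probability at most $5d\cdot2^{7-p}\le\delta\eta$. ∎

## 3 Privacy

**Proposition 8 (Privacy of the Ideal Mechanism).** *On a balanced pair $x,x'$, the outputs of the ideal mechanism are within total variation distance $\delta/2$ of a $(1+\gamma)\rho$-concentrated pair. This holds even if the $h$ seeds and the sampled transcripts are released.*

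The proof combines a sharp bound on the typical privacy loss of each tree (Lemma 9) with a rough bound on its tail (Lemma 10). Throughout this section, $x,x'$ is balanced and $\rho_*=\kappa\rho/d\le1$. The weights $W_v^x$ and $W_v^{x'}$ have the same support, since this is true at the leaves and every $\pi_w$ has full support.

### 3.1 Hellinger Distance

Let $D_v=\sum_c\big(\sqrt{W_v^x(c)}-\sqrt{W_v^{x'}(c)}\big)^2$, and let $\rho_v$ be the sum of $\rho_i$ over the leaves below $v$.

**Lemma 9.** *On $\mathcal E_\ell$, every node $v$ of level $\ell$ satisfies $D_v\le e^{\gamma/8}(\rho_v/2+4\cdot2^\ell\xi)$.*

*Proof.* At leaf $i$, letting $\alpha\to1$ shows that both Kullback–Leibler divergences are at most $\rho_i$. Summing the inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ over outputs gives $D_i\le\rho_i/2$.

At an internal node there are three steps: taking the product, adding the mark, and thinning. Write $w,w'$ for the product weights of a pair $(c_L,c_R)$ under $x,x'$. Let $C_v=\sum_c\sqrt{W_v^x(c)W_v^{x'}(c)}$, so that $D_v=Z_v^x+Z_v^{x'}-2C_v$ and $0\le C_v\le1+\xi$. Then
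$$Z_L^xZ_R^x\le Z_L^x+Z_R^x-1+\xi^2,\qquad C_LC_R\ge C_L+C_R-1-\xi,$$
and the first inequality also holds for $x'$. Therefore
$$D_\otimes:=\sum_{c_L,c_R}(\sqrt w-\sqrt{w'})^2=Z_L^xZ_R^x+Z_L^{x'}Z_R^{x'}-2C_LC_R\le D_L+D_R+3\xi.$$

Lemma 5(c) also holds for $\pi$, which is a postprocessing of $\varphi$. With $s=\log(w/w')$, it gives
$$\sum_c\Big(\sqrt{V_v^x(c)}-\sqrt{V_v^{x'}(c)}\Big)^2\le D_\otimes+\sum_{c_L,c_R}\sqrt{ww'}\,\frac{s^2}{4K^2}\le\Big(1+\frac1{K^2}\Big)D_\otimes.$$
The last step uses $(\sqrt w-\sqrt{w'})^2=4\sqrt{ww'}\sinh^2(s/4)\ge\sqrt{ww'}\,s^2/4$.

By the third choice in (2), thinning adds at most $\eta\le\xi$. Altogether,
$$D_v+4\xi\le(1+K^{-2})\big((D_L+4\xi)+(D_R+4\xi)\big).$$
Iterate, and use $(1+K^{-2})^h\le e^{\gamma/8}$. ∎

### 3.2 Tails of the Privacy Loss

Define the privacy loss $\lambda_v(c)=\log(V_v^x(c)/V_v^{x'}(c))$, using $W$ in place of $V$ at the leaves. It does not depend on the seed of the level of $v$. It equals $\log(W_v^x(c)/W_v^{x'}(c))$ wherever the weights are positive. Put $\tau=80p\sqrt{\kappa\rho/m}$. By the choice of $m$,
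$$\tau\le\frac\gamma{64}\sqrt{\rho/p}<1.\tag{3}$$

**Lemma 10.** *For every root $v$,*
$$\mathbb E\Big[\mathbf 1_{\mathcal E_h}\sum_{c:\,|\lambda_v(c)|>\tau}W_v^x(c)\Big]\le2^{-p},$$
*and the same holds with $W_v^{x'}$.*

*Proof.* We treat $x$, as the argument for $x'$ is identical. Let $\bar\lambda_v=\min\{|\lambda_v|,1\}$ and $F_v(k)=\sum_cW_v^x(c)\bar\lambda_v(c)^k$. Lemma 5(b) gives
$$\bar\lambda_v(c)\le1.05\,\big(\bar\lambda_L(c_L)+\bar\lambda_R(c_R)\big).\tag{4}$$
Let $b_\ell=4\sqrt{2^\ell\rho_*}$ and $B_\ell(k)=\frac1{10}k!\,(10b_\ell)^k$. We claim that, for any set $U$ of nodes of level $\ell$ and any integers $k_v\ge1$ with $\sum_{v\in U}k_v\le p$,
$$\mathbb E\Big[\mathbf 1_{\mathcal E_\ell}\prod_{v\in U}F_v(k_v)\Big]\le(1+\eta)^\ell\prod_{v\in U}B_\ell(k_v).\tag{5}$$

*Exponents $1$ and $2$.* For all real $\lambda$ we have $\min\{|\lambda|,1\}^2\le7(1-e^{-\lambda/2})^2$. Hence $F_v(2)\le7D_v$, which is at most $14\cdot2^\ell\rho_*$ on $\mathcal E_\ell$ by Lemma 9. Also $F_v(0)=Z_v^x\le1.01$ there. By Cauchy–Schwarz, on $\mathcal E_\ell$,
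$$F_v(1)\le b_\ell=B_\ell(1),\qquad F_v(2)\le b_\ell^2\le B_\ell(2).$$
So it suffices to prove (5) when all $k_v\ge3$. We use induction on $\ell$.

*Leaves.* Let $q=\rho_*^{-1/2}\ge1$. Under $M_i(x)$, the Rényi bounds give $\mathbb Ee^{q\lambda_i}\le e^{q(q+1)\rho_*}\le e^2$ and $\mathbb Ee^{-q\lambda_i}\le e^{q(q-1)\rho_*}\le e$. Thus $F_i(k)\le11\,k!\,\rho_*^{k/2}\le B_0(k)$ for $k\ge3$.

*Inductive step.* Bound $\mathbf 1_{\mathcal E_\ell}$ by $\mathbf 1_{\mathcal E_{\ell-1}}$ and condition on the lower seeds. Expand the product over $U$ as a sum over tuples of transcripts, and apply Lemma 6(b) to each term. Together with (4), this bounds the left side of (5) by
$$(1+\eta)\,\mathbb E\Big[\mathbf 1_{\mathcal E_{\ell-1}}\prod_{v\in U}1.05^{k_v}\sum_{i=0}^{k_v}\binom{k_v}iF_{L(v)}(i)\,F_{R(v)}(k_v-i)\Big].$$
Replace each $F(0)$ by $1.01$ and expand. Every term is a product over distinct nodes of level $\ell-1$ with total exponent at most $p$, so the inductive hypothesis applies. We obtain $(1+\eta)^\ell$ times a product over $U$, in which a node with exponent $k$ contributes
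$$1.05^k\Big(2.02+\frac{k-1}{10}\Big)B_{\ell-1}(k)=\Big(\frac{1.05}{\sqrt2}\Big)^k\Big(2.02+\frac{k-1}{10}\Big)B_\ell(k).$$
The coefficient of $B_\ell(k)$ is below $0.91$ at $k=3$ and decreases with $k$. This proves (5).

For a root, (5) gives $\mathbb E[\mathbf 1_{\mathcal E_h}F_v(p)]\le(10pb_h)^p=(\tau/2)^p$. Since $\tau<1$, Markov's inequality completes the proof. ∎

### 3.3 Rényi Divergences

*Proof of Proposition 8.* Call the seeds *excellent* if $\mathcal E_h$ holds and all $2m$ tail sums in Lemma 10 are at most $\xi$. By Lemmas 7 and 10, this fails with probability at most $\delta\eta+2m2^{-p}/\xi\le3\delta\eta$. Let $\rho'=(1+\gamma)\rho$ and $\omega=4\sqrt{p/\rho}$. By (3), $4\omega\tau\le\gamma/4$.

*Orders up to $\omega$.* Fix excellent seeds. For each root $v$, restrict $W_v^x$ and $W_v^{x'}$ to $\{|\lambda_v|\le\tau\}$ and normalize them to distributions $Q_v,Q_v'$. Both normalizing constants lie in $[1-2\xi,1+\xi]$. Hence $|\log(Q_v/Q_v')|\le\tau+4\xi\le2\tau$.

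Nonzero Euclidean vectors satisfy $\big\|\frac a{\|a\|}-\frac b{\|b\|}\big\|^2\le\frac{\|a-b\|^2}{\|a\|\|b\|}$. Therefore
$$\sum_c\Big(\sqrt{Q_v(c)}-\sqrt{Q_v'(c)}\Big)^2\le\frac{D_v}{1-2\xi}.$$
For $\alpha>1$ and $|\log u|\le2\tau$, Taylor's theorem gives
$$u^\alpha-1-\alpha(u-1)\le\tfrac12\alpha(\alpha-1)e^{2\alpha\tau}(u-1)^2\le2\alpha(\alpha-1)e^{4\alpha\tau}(\sqrt u-1)^2.$$
Take $u=Q_v/Q_v'$ and average over $Q_v'$. For $1<\alpha\le\omega$, this yields $\mathrm D_\alpha(Q_v\|Q_v')\le2\alpha e^{\gamma/4}D_v/(1-2\xi)$. By Lemma 9,
$$\sum_{\text{roots }v}\mathrm D_\alpha(Q_v\|Q_v')\le\alpha\,e^{3\gamma/8}\,\frac{\rho+8d\xi}{1-2\xi}\le\alpha\rho'.$$
The same holds in the other direction.

Let $P$ be the joint distribution of uniformly random excellent seeds and independent transcripts drawn from the $Q_v$. Define $P'$ likewise. The seeds have the same distribution under both, so $(P,P')$ satisfies the bounds of Definition 2 with $\rho'$ for all $\alpha\le\omega$.

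The true joint distribution on input $x$ is pointwise at most $P$ on the event that the seeds are excellent and all roots have $|\lambda_v|\le\tau$. So it is within total variation $3\delta\eta+2m2^{-p}$ of $P$. The same holds for $x'$ and $P'$.

*Orders above $\omega$.* Let $\Omega=\{|\log(P/P')|>\omega\rho'\}$. Markov's inequality at order $\alpha=\omega/2$ gives
$$P\big[\log(P/P')>\omega\rho'\big]\le e^{-\omega^2\rho'/8}\le e^{-2p},$$
and symmetrically. Since $P\le P'$ where the log-ratio is negative, $P(\Omega)\le2e^{-2p}$. Likewise $P'(\Omega)\le2e^{-2p}$.

Postprocess both distributions as follows. Replace each outcome in $\Omega$ by a new symbol $\bot$, and replace any other outcome by $\bot$ with probability $e^{-p}$. This moves each distribution by at most $3e^{-p}$ and preserves the bounds for $\alpha\le\omega$. The log-ratio at $\bot$ is at most $2e^{-p}\le\omega\rho'$ in absolute value. So every log-ratio is now at most $\omega\rho'$ in absolute value, which gives the bounds for $\alpha>\omega$.

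The resulting pair is $\rho'$-concentrated, and the total distance moved is at most $\delta/2$. Reading off the leaf values, with $\bot$ sent to a fixed output, is a further postprocessing. ∎

## 4 Utility

Thinning is nearly unbiased, so it nearly preserves the statistics we care about.

**Proposition 11 (Utility of the Ideal Mechanism).** *Let $X\in[n]^d$ be the output of the ideal mechanism on input $x$. For all $i$, $S$, and $f_1,\dots,f_d$ as in Theorem 4,*
$$\mathbb P[X_i\in S]\le(1+\beta)\mathbb P[M_i(x)\in S]+\frac\delta2,\qquad\Big|\mathbb E\prod_if_i(X_i)-\prod_i\mathbb Ef_i(M_i(x))\Big|\le\frac\beta2.$$

*Proof.* We use the events $\mathcal E_\ell$ with $x'=x$. At the level-$\ell$ ancestor of leaf $i$, let $T_\ell$ be the total weight of transcripts whose $i$th leaf value lies in $S$. Before thinning, this weight is $T_{\ell-1}$ times the total weight at the other child. By Lemmas 6(b) and 7,
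$$\mathbb E[\mathbf 1_{\mathcal E_\ell}T_\ell]\le(1+\eta)(1+\xi)\,\mathbb E[\mathbf 1_{\mathcal E_{\ell-1}}T_{\ell-1}].$$
Since $T_0=\mathbb P[M_i(x)\in S]$, we get $\mathbb P[X_i\in S]\le\frac{(1+\xi)^{2h}}{1-\xi}T_0+\delta\eta$. This proves the first claim.

For the second, let $\Phi_v=\sum_cW_v^x(c)f_v(c)$, and let $\Phi_v^*$ be the product of $\mathbb Ef_i(M_i(x))$ over the leaves below $v$. On $\mathcal E_h$, the fourth choice in (2) gives $|\Phi_v-\Phi_L\Phi_R|\le\eta$. The induction of Lemma 7 then gives $|\Phi_v-\Phi_v^*|\le\xi$, and hence $|\Phi_v/Z_v^x-\Phi_v^*|\le2\xi$.

Given the seeds, the expectation of $\prod_if_i(X_i)$ is the product of $\Phi_v/Z_v^x$ over the roots. These factors and the $\Phi_v^*$ have modulus at most $1$. So the total error is at most $2m\xi+2\delta\eta\le\beta/2$. ∎

## 5 Sampling

**Proposition 12 (Sampling the Ideal Mechanism).** *The ideal mechanism can be sampled to within total variation distance $2\delta\eta$ by an algorithm that always uses $O(\kappa p^4)$ random bits and time polynomial in $N$ and the input length.*

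Almost all of the weight at a node lies on polynomially many transcripts, which we list explicitly. We cannot discard the rest, since its weight may be far larger than $\delta$. We sample it by a recursive procedure that is rarely called.

### 5.1 Listing the Heavy Transcripts

Let $\theta'=\mu\,2^{-J-1}e^{-t(2^{-J})}$. Then $N^{-O(1)}\le\theta'\le\theta$.

**Lemma 13.** *(a) If $0<w<\theta'$, then $\sum_{j\ge1}2^j\pi_w(j)\le1$.*

*(b) On $\mathcal E_h$, at any node of level $\ell$, the transcripts with $W_v^x(c)<\theta$ have total weight at most $7^\ell\eta$.*

*Proof.* (a) For such $w$, the event $I_w\le J$ forces $G<-t(2^{-J})$. By Lemma 5(d), this has probability at most $2^{-J}$.

(b) At a leaf the total is at most $n\theta\le\eta$. At an internal node, the fifth choice in (2) bounds it by $\eta$ plus the $V_v^x$-weight of $\{c:2^jV_v^x(c)<\theta\}$.

A pair $(c_L,c_R)$ with $w<\theta^2$ has a half of weight below $\theta$. By induction, such pairs contribute at most $2(1+\xi)7^{\ell-1}\eta$.

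Now let $w\ge\theta^2$. By Lemma 5(d), except with probability $2\eta$, the value $i=I_w$ has $i\le J$ and $2^iw\varphi_w(i)\ge\theta$. Then $2^jV_v^x(c)\ge\theta$: either $j=i$, or $i\le0=j$ and $\pi_w(0)\ge\varphi_w(i)$. So these pairs contribute at most $2\eta(1+\xi)^2$. The total is at most $(3\cdot7^{\ell-1}+4)\eta\le7^\ell\eta$. ∎

Working upwards, we build lists $\mathcal L_v$ that contain every transcript of weight at least $\theta'$ and none of weight below $\theta'/2$. The gap between these thresholds lets us compare weights approximately.

At a leaf, call every transcript a *candidate*. At an internal node, the candidates are $\mathcal L_L\times\mathcal L_R\times\{0,\dots,J\}$. Any other transcript has $w<\theta'$, and so has weight at most $w<\theta'$ by Lemma 13(a). Thus $\mathcal L_v$ can be selected from the candidates.

On $\mathcal E_h$ we have $|\mathcal L_v|\le4/\theta'=N^{O(1)}$, and the total weight $a_v$ of $\mathcal L_v$ lies in $[\frac12,1.01]$. Let $\mathrm{List}(v)$ return $c\in\mathcal L_v$ with probability $W_v^x(c)/a_v$.

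### 5.2 Sampling the Remainder

Let $u_\ell=2\cdot16^\ell\eta$.

> **Algorithm 1: $\mathrm{Rest}(v)$, for a node $v$ of level $\ell$.**
>
> Choose one of the options below with the stated probability, and fail with the remaining probability. A leaf has only option 1.
>
> 1. For each candidate $c\notin\mathcal L_v$, with probability $W_v^x(c)/u_\ell$, return $c$.
> 2. With probability $2u_{\ell-1}a_R/u_\ell$, set $c_L\gets\mathrm{Rest}(L)$ and $c_R\gets\mathrm{List}(R)$.
> 3. With probability $2u_{\ell-1}a_L/u_\ell$, set $c_L\gets\mathrm{List}(L)$ and $c_R\gets\mathrm{Rest}(R)$.
> 4. With probability $2u_{\ell-1}^2/u_\ell$, set $c_L\gets\mathrm{Rest}(L)$ and $c_R\gets\mathrm{Rest}(R)$.
>
> After options 2–4, fail if a call failed. Otherwise, for each $j$, return $c=(c_L,c_R,j)$ with probability $\frac12\pi_w(j)H_v(c)$, and fail with the remaining probability.

> **Algorithm 2: The sampler.**
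>
> Draw the $h$ seeds and build the lists. For each root $v$, repeat the following trial until it returns a transcript: with probability $a_v/(a_v+u_h)$ call $\mathrm{List}(v)$, and otherwise call $\mathrm{Rest}(v)$. Output the leaf values.

*Proof of Proposition 12.* We impose the time and bit budgets derived below, and return a fixed output if a budget is exceeded or a step is undefined. At a cost of $\delta\eta$ in total variation, assume $\mathcal E_h$.

*Correctness.* By Lemma 13(b), option 1 has total probability at most $\frac12$. Options 2–4 have total probability at most $(4.04+2u_{\ell-1})/16<\frac12$. In the last step $w<\theta'$, so its probabilities sum to at most $1$ by Lemma 13(a).

By induction, $\mathrm{Rest}(v)$ returns each $c\notin\mathcal L_v$ with probability exactly $W_v^x(c)/u_\ell$. This is clear for candidates. Any other transcript can arise from only one of options 2–4. For option 2, its probability is
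$$\frac{2u_{\ell-1}a_R}{u_\ell}\cdot\frac{W_L^x(c_L)}{u_{\ell-1}}\cdot\frac{W_R^x(c_R)}{a_R}\cdot\frac{\pi_w(j)H_v(c)}2=\frac{W_v^x(c)}{u_\ell},$$
and the other two cases are the same. So a trial at a root returns each $c$ with probability $W_v^x(c)/(a_v+u_h)$. With exact arithmetic, Algorithm 2 therefore samples the ideal mechanism.

*Number of draws.* Call a choice *rare* if it is a root trial that calls $\mathrm{Rest}$, or a use of option 4. Given the past, each choice is rare with probability at most $2u_h\le4d^4\eta$. We abort at the $p$th rare choice.

Each rare choice starts one new downward chain of calls to $\mathrm{Rest}$. So there are at most $m+p$ root trials and $p(h+1)$ calls to $\mathrm{Rest}$, which is at most $3dp$ in all. The probability of aborting is at most $\binom{3dp}p(4d^4\eta)^p\le2^{-p}$.

The algorithm makes $O(m+ph)$ draws, each from an explicit distribution on $N^{O(1)}$ outcomes. Each can be made to within total variation $2^{-p}$ from $O(p)$ bits. Including the seeds, the number of bits is
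$$O\big((m+ph)p+hp\log N\big)=O(\kappa p^4).$$

*Precision.* The distribution function of $G$ has a closed form in terms of the exponential and normal distribution functions. So $\pi_w(j)$ can be evaluated to any number of digits in polynomial time. By Lemma 5(b), the map $w\mapsto w\pi_w(j)$ is $2$-Lipschitz. Absolute errors in the weights therefore grow by a factor $O(2^J)$ per level.

The last step of Algorithm 1 also needs $\pi_w(j)$ itself, possibly for very small $w$. This quantity is $O(1)$-Lipschitz in $\log w$. By Lemma 5(d), it is within $N^{O(1)}w^{g/2}$ of its limit as $w\to0$. So an error $2^{-b}$ in $w$ causes an error at most $N^{O(1)}2^{-\Omega(b)}$ in $\pi_w(j)$.

All denominators in the two algorithms are at least $\eta$. Hence $O(p+hJ)$ digits determine the distribution of each draw to within $2^{-p}$. The total error is $\delta\eta+O(dp\,2^{-p})\le2\delta\eta$, after increasing the precision by a constant factor if necessary. ∎

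Theorem 4 now follows from Propositions 8, 11, and 12, since $p=O(\log(dn/\rho\beta\delta))$.

### 5.3 The Discrete Gaussian

We use three facts from [CKS20, Proposition 5 and Corollary 17]. Two shifts of $\mathcal N_{\mathbb Z}(0,\sigma^2)$ by integers at distance $\Delta$ form a $\Delta^2/2\sigma^2$-concentrated pair. The variance is at most $\sigma^2$. Finally, $\mathbb P[|Y_i^*|\ge t]\le2e^{-t^2/2\sigma^2}$.

*Proof of Theorem 3.* Let $\delta_0=(\beta\delta/d)^2/C$ for a large constant $C$. Let $T=\lceil\sigma\sqrt{2\log(2/\delta_0)}\rceil$, so that $\mathbb P[|Y_i^*|>T]\le\delta_0$. Put $n=2T+3$ and
$$M_i(x)=(x_i+Y_i^*)\bmod n.$$
All neighbours are balanced with $\kappa=1$. Let $M$ be given by Theorem 4 with $\beta/2$ and $\delta_0$. Let $\mathrm{dec}_x(z)$ be the unique vector congruent to $z$ modulo $n$ within $\ell_\infty$ distance $T+1$ of $x$. Define $A(x)=\mathrm{dec}_x(M(x))$. Item 3 follows from Theorem 4, as $d$ and $1/\rho$ are at most $2\sigma^2$.

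Reducing an integer to its centred residue cannot increase its absolute value. So
$$\mathbb P[|Y_i|\ge t]\le(1+\beta/2)\,\mathbb P[|Y_i^*|\ge t]+\delta_0.$$
Since $|Y_i|\le T+1$, integrating gives $\mathbb E[Y_i^2]\le(1+\beta/2)\sigma^2+\delta_0(T+1)^2\le(1+\beta)\sigma^2$. The reduction changes $Y^*$ with probability at most $d\delta_0$, so the error for products is at most $\beta/2+2d\delta_0\le\beta$. This proves item 2.

Let $x,x'$ be neighbours. Except with probability $3d\delta_0$, we have $\|A(x')-x'\|_\infty\le T$, and then $A(x')=\mathrm{dec}_x(M(x'))$. Up to this error, $A(x)$ and $A(x')$ are the same postprocessing of $M(x)$ and $M(x')$. This proves item 1. ∎

Under Euclidean sensitivity, a single coordinate may use the whole privacy budget. A randomized Hadamard transform [AC06], as used with the discrete Gaussian in [KLS21], restores balance.

**Corollary 14 (Euclidean Sensitivity).** *Fix $\gamma\in(0,1]$. Let $\sigma\ge\Delta\ge1$ and $\beta,\delta\in(0,\frac12)$, and call $x,x'\in\mathbb Z^d$ neighbours if $\|x-x'\|_2\le\Delta$. There is a mechanism $A:\mathbb Z^d\to\mathbb Q^d$ that is $\delta$-nearly $(1+\gamma)\Delta^2/2\sigma^2$-CDP and satisfies*
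$$\mathbb E\langle z,A(x)-x\rangle^2\le(1+\beta)\sigma^2\|z\|_2^2\quad\text{for all }x,z.$$
*It uses $O(\log^5(d\sigma/\beta\delta))$ random bits, and runs in polynomial time as in Theorem 3.*

*Proof.* Pad $d$ to a power of two. Let $k=2\lceil\log_2(2d/\delta)\rceil$. Let $U$ be the $\pm1$ Hadamard matrix times a diagonal matrix of $k$-wise independent signs, which cost $O(k\log 2d)$ bits. Then $U^\top U=dI$. Khintchine's inequality for the $k$th moment gives $\|U(x-x')\|_\infty\le2\sqrt k\Delta$, except with probability $d2^{-k}\le\delta/2$.

Run the preceding construction on $Ux$ at scale $\sigma\sqrt d$, with $n=2(T+\lceil\sqrt d\Delta\rceil)+1$ and the correspondingly wider decoding window. Apply $U^\top/d$ to the result. For good signs, the pair $Ux,Ux'$ is balanced with $\rho=\Delta^2/2\sigma^2$ and $\kappa=\min\{4k,d\}$. Mixing concentrated pairs with common weights gives a concentrated pair, so privacy follows as before.

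For utility, invoke Theorem 4 with $\beta/(2dn^2)$ in place of $\beta$. Centred residues of $Y_i^*$ have mean zero, so the product guarantee gives $|\mathbb E[Y_iY_j]|\le\beta/8d$ for $i\ne j$. The diagonal entries are at most $(1+\beta/2)d\sigma^2$, as above. Hence $\mathbb E[YY^\top]\preceq(1+\beta)d\sigma^2I$ for every choice of signs. The claim follows because $\|Uz\|_2^2=d\|z\|_2^2$. ∎

## 6 The Optimal Number of Random Bits

In this section we ignore running time and count expected random bits, as in [CSV25, GKKM26]. A discrete distribution with Shannon entropy $r$ bits can be sampled with at most $r+2$ bits in expectation [KY76]. Hidden constants no longer depend on $\gamma$.

### 6.1 Derandomizing an Arbitrary Mechanism

**Theorem 15 (Universal Derandomization).** *Let $\mathcal D$ and $\mathcal Y$ be finite sets with $|\mathcal D|\ge3$, and fix a symmetric neighbour relation on $\mathcal D$. Let $M:\mathcal D\to\mathcal Y$ be $(\varepsilon,\delta)$-DP, where $0<\varepsilon\le1$ and $0\le\delta<1$. Let $u:\mathcal D\times\mathcal Y\to[0,1]$ and $\beta,\gamma\in(0,1]$.*

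*There is a $((1+\gamma)\varepsilon,4\delta)$-DP mechanism $M'$ such that, for every $x$, the support of $M'(x)$ lies in that of $M(x)$ and*
$$|\mathbb Eu(x,M'(x))-\mathbb Eu(x,M(x))|\le\beta.$$
*The expected number of random bits used by $M'$ is at most*
$$\log_2\log|\mathcal D|+2\log_2\frac1{\beta\gamma\varepsilon}+\log_2\frac1\delta+O\Big(\frac1\gamma\Big),$$
*where the term $\log_2(1/\delta)$ is omitted if $\delta=0$.*

*Proof.* We thin once and fix the hash function. Let $\eta=\beta\gamma\varepsilon/6$. Let $\delta_*=\delta$ if $\delta>0$, and $\delta_*=1$ otherwise. Use Lemma 5 with $K=0$, $g=\gamma/2$, and $\mu=\eta^2\delta_*/(C\log|\mathcal D|)$, for a large constant $C$.

For $y\in\mathcal Y$ and $j\ge0$, let $w=\mathbb P[M(x)=y]$ and $V^x(y,j)=w\,\mathbb P[\max\{I_w,0\}=j]$. Independently for each $(y,j)$, let $H(y,j)$ be $2^j$ with probability $2^{-j}$, and $0$ otherwise. Put $W^x=V^xH$ and $Z^x=\sum W^x$. The mechanism $M'$ draws $(y,j)$ from $W^x/Z^x$ and outputs $y$.

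Suppose that $a(y,j)\ge0$, that $2^ja(y,j)\le\mu$ for $j\ge1$, and that $\sum a\le\Lambda$. For $\nu\in(0,1]$, the Chernoff bound gives
$$\mathbb P\Big[\Big|\sum aH-\sum a\Big|>\nu\Lambda\Big]\le2e^{-\nu^2\Lambda/3\mu}.$$
For each $x$ and each neighbour $x'$, let $s(y)=\log(\mathbb P[M(x)=y]/\mathbb P[M(x')=y])$, which may be $+\infty$. We apply the bound to these families:

- $a=V^x$ and $a=V^xu(x,\cdot)$, with $\Lambda=1$ and $\nu=\eta$.
- $a=V^x(1-e^{\varepsilon-s})_+$, with $\Lambda=\delta$ and $\nu=1$. The bound $\sum a\le\delta$ is the DP condition for the event $\{s>\varepsilon\}$. If $\delta=0$, this family is zero and needs no estimate.
- $a=V^x\big(\log(\mu/2^jV^x)\big)_+$, with $\Lambda=O(1/\gamma)$ and $\nu=1$. Here $2^ja\le\mu$ because $z\log(\mu/z)\le\mu$. By Lemma 5(d), the logarithm exceeds $\frac8g\log\frac3{\eta'}$ with $V^x$-probability at most $2\eta'$, for every $\eta'\in(0,1)$. Integrating gives $\sum a=O(1/\gamma)$.

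There are $O(|\mathcal D|^2)$ estimates, so for large $C$ some $H$ satisfies all of them. Fix such an $H$.

The first item gives $|Z^x-1|\le\eta$ and a change in utility of at most $2\eta/(1-\eta)\le\beta$. By the third item, the entropy of $W^x/Z^x$ in nats is at most
$$\log\frac{Z^x}\mu+\frac1{Z^x}\sum W^x\Big(\log\frac\mu{W^x}\Big)_+\le\log\frac1\mu+O(1/\gamma).$$
This gives the stated number of bits.

By Lemma 5(b), the privacy loss $\lambda$ of a surviving pair $(y,j)$ is at most $(1+\gamma/2)s_++3\eta$. Since $3\eta\le\gamma\varepsilon/2$, we have $\lambda-(1+\gamma)\varepsilon\le(1+\gamma/2)(s_+-\varepsilon)$. Hence
$$\big(1-e^{(1+\gamma)\varepsilon-\lambda}\big)_+\le\tfrac32\big(1-e^{\varepsilon-s}\big)_+.$$
By the second item, the expectation of the left side under $W^x/Z^x$ is at most $3\delta/(1-\eta)\le4\delta$. This is equivalent to $((1+\gamma)\varepsilon,4\delta)$-DP for the pair $(y,j)$, and so implies it for $y$. ∎

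### 6.2 Lower Bounds

**Theorem 16 (Randomness Lower Bounds).** *There is an absolute constant $c>0$ with the following property. Let $A$ be a perturbation mechanism with error at most $\sigma$, where $\sigma\ge1$, that uses at most $r$ random bits in expectation on every input.*

*(a) If $A$ is $(\varepsilon,\delta)$-DP with $0<\varepsilon\le1$, $\delta>0$, and $\sigma\le cd/\varepsilon$, then $r+1\ge c\min\{d,\log(\varepsilon/\delta)\}$.*

*(b) If $A$ is $\rho$-CDP with $0<\rho\le1$, then $r+1\ge c\min\{d,\ d^2/(\rho\sigma^2)\}$.*

At Gaussian accuracy, $\sigma^2=O(d/\rho)$, so part (b) gives $r=\Omega(d)$.

A mechanism with little randomness has a likely, accurate output on every input. Privacy keeps that output likely on nearby inputs. The next lemma limits how far this can go.

**Lemma 17.** *Let $\sigma\ge1$, and let $k\ge1$ be an integer. Suppose that each $x\in\mathbb Z^d$ has an output $y(x)$ with $\|y(x)-x\|_2\le2\sigma\sqrt d$, and that $\mathbb P[A(x')=y(x)]\ge q>0$ whenever $\|x-x'\|_\infty\le k$. Then*
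$$\log(1/q)\ge\tfrac1{11}\min\{d,\ dk/\sigma\}.$$

*Proof.* Partition $\{1,\dots,b\}^d$ into sets $S_y$ according to the value of $y(x)$. Let $S_y^+=S_y+\{-k,\dots,k\}^d$.

The unit cubes centred at the points of $S_y$ lie in a ball of radius $(2\sigma+\frac12)\sqrt d$. So $|S_y|^{1/d}\le\sqrt{2\pi e}\,(2\sigma+\frac12)\le11\sigma$. For nonempty $S_y$, apply the Brunn–Minkowski inequality to the union of these cubes and $[-k,k]^d$. It gives $|S_y^+|^{1/d}\ge|S_y|^{1/d}+2k$, and thus
$$|S_y^+|\ge\Big(1+\frac{2k}{11\sigma}\Big)^d|S_y|.$$
No point lies in more than $1/q$ of the sets $S_y^+$. Summing over $y$ gives $(1+2k/11\sigma)^db^d\le(b+2k)^d/q$. Let $b\to\infty$, and use $\log(1+z)\ge\frac12\min\{1,z\}$. ∎

*Proof of Theorem 16.* By Markov's inequality, a run on $x$ uses more than $2r$ bits with probability at most $\frac12$. It has $\|A(x)-x\|_2>2\sigma\sqrt d$ with probability at most $\frac14$. Some run does neither, and its output $y(x)$ has probability at least $4^{-r}$.

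(a) Let $k=\lceil(r+1)/\varepsilon\rceil$, so that $\varepsilon k\le2(r+1)$. If $\|x-x'\|_\infty\le k$, then $k$ applications of the DP inequality give
$$\mathbb P[A(x')=y(x)]\ge e^{-\varepsilon k}4^{-r}-\frac\delta{e^\varepsilon-1}\ge e^{-4(r+1)}-\frac\delta\varepsilon.$$
If $\delta/\varepsilon>e^{-5(r+1)}$, we are done. Otherwise Lemma 17 applies with $q=e^{-5(r+1)}$, and gives
$$55(r+1)\ge\min\Big\{d,\ \frac{d(r+1)}{\varepsilon\sigma}\Big\}.$$
For $\sigma<d/55\varepsilon$, the second term exceeds $55(r+1)$. So $55(r+1)\ge d$.

(b) Let $k=\lceil\sqrt{(r+1)/\rho}\rceil$, so that $\rho k^2\le4(r+1)$. By group privacy for CDP [BS16], inputs at distance at most $k$ give a $\rho k^2$-concentrated pair. The divergence of order $2$ then yields
$$\mathbb P[A(x')=y(x)]\ge\mathbb P[A(x)=y(x)]^2\,e^{-2\rho k^2}\ge e^{-11(r+1)}.$$
Lemma 17 gives $121(r+1)\ge\min\{d,\ d\sqrt{(r+1)/\rho}/\sigma\}$, which rearranges to the claim. ∎

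**Corollary 18 (Randomness Complexity of Gaussian Accuracy).** *For every sufficiently large constant $C$ there is $c'>0$ such that the following holds. Let $0<\varepsilon\le1$ and $e^{-c'd}\le\delta\le c'\varepsilon^2/d$. Among $(\varepsilon,\delta)$-DP perturbation mechanisms with error at most $C\sqrt{d\log(1/\delta)}/\varepsilon$, the optimal expected number of random bits is $\Theta(\log(1/\delta))$.*

*Proof.* For small $c'$, the error is at most $cd/\varepsilon$ and $\min\{d,\log(\varepsilon/\delta)\}\ge\frac12\log(1/\delta)$. So the lower bound is Theorem 16(a).

For the upper bound, take the discrete Gaussian mechanism with a scale $\sigma=O(\sqrt{d\log(1/\delta)}/\varepsilon)$ that makes it $(\varepsilon/2,\delta/8)$-DP. Replace its noise by $0$ whenever $\|Y^*\|_\infty>T$. For a suitable integer $T=\Theta(\sigma\sqrt{\log(d/\delta)})$, the result is $(\varepsilon/2,\delta/4)$-DP.

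Reduce inputs and outputs modulo $n=2T+3$. Apply Theorem 15 with $\mathcal D=\mathcal Y=\mathbb Z_n^d$, $\gamma=1$, and $\beta=\sigma^2/T^2$. For $u$, take the squared Euclidean distance modulo $n$, divided by $dT^2$ and capped at $1$. On input $x\in\mathbb Z^d$, output $\mathrm{dec}_x(M'(x\bmod n))$.

This output is always within $\ell_\infty$ distance $T$ of $x$, so the decoders of neighbouring inputs agree on it. The mechanism is therefore $(\varepsilon,\delta)$-DP. Its error is at most $\sqrt2\,\sigma$. Since $\log|\mathcal D|=d\log n$, it uses $O(\log(d/\varepsilon\delta))=O(\log(1/\delta))$ bits in expectation. ∎

## References

- [AC06] N. Ailon and B. Chazelle. Approximate nearest neighbors and the fast Johnson–Lindenstrauss transform. STOC 2006.
- [BS16] M. Bun and T. Steinke. Concentrated differential privacy: Simplifications, extensions, and lower bounds. TCC 2016.
- [BV18] V. Balcer and S. Vadhan. Differential privacy on finite computers. ITCS 2018.
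- [CKS20] C. L. Canonne, G. Kamath, and T. Steinke. The discrete Gaussian for differential privacy. NeurIPS 2020. arXiv:2004.00010.
- [CSV25] C. L. Canonne, F. E. Su, and S. P. Vadhan. The randomness complexity of differential privacy. ITCS 2025.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [DR16] C. Dwork and G. N. Rothblum. Concentrated differential privacy. arXiv:1603.01887.
- [FT21] V. Feldman and K. Talwar. Lossless compression of efficient private local randomizers. ICML 2021.
- [Ghe26] S. Ghentiyala. Efficient derandomization of differentially private counting queries. arXiv:2510.16959.
- [GKKM26] S. Ghentiyala, P. Kamath, R. Kumar, and P. Manurangsi. Overcoming the randomness-utility trade-off in answering differentially private linear queries. arXiv:2609.02880.
- [GL20] S. L. Garfinkel and P. Leclerc. Randomness concerns when deploying differential privacy. WPES 2020.
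- [HM25] M. Hopkins and S. Moran. The role of randomness in stability. arXiv:2502.08007.
- [KLS21] P. Kairouz, Z. Liu, and T. Steinke. The distributed discrete Gaussian mechanism for federated learning with secure aggregation. ICML 2021.
- [KORW08] G. Kindler, R. O'Donnell, A. Rao, and A. Wigderson. Spherical cubes and rounding in high dimensions. FOCS 2008.
- [KP26] N. P. Kalinin and R. Pagh. Dithered Gaussian mechanism for randomness-efficient differential privacy. arXiv:2607.06320.
- [KY76] D. E. Knuth and A. C. Yao. The complexity of nonuniform random number generation. In *Algorithms and Complexity: New Directions and Recent Results*, 1976.
- [LCÖL24] Y. Liu, W.-N. Chen, A. Özgür, and C. T. Li. Universal exact compression of differentially private mechanisms. NeurIPS 2024. arXiv:2405.20782.
- [LJN+17] F. Lindsten, A. M. Johansen, C. A. Naesseth, B. Kirkpatrick, T. B. Schön, J. A. D. Aston, and A. Bouchard-Côté. Divide-and-conquer with sequential Monte Carlo. *Journal of Computational and Graphical Statistics*, 2017.
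- [MPRV09] I. Mironov, O. Pandey, O. Reingold, and S. Vadhan. Computational differential privacy. CRYPTO 2009.
- [New91] I. Newman. Private vs. common random bits in communication complexity. *Information Processing Letters*, 1991.
- [Nis92] N. Nisan. Pseudorandom generators for space-bounded computation. *Combinatorica*, 1992.
- [NN93] J. Naor and M. Naor. Small-bias probability spaces: Efficient constructions and applications. *SIAM Journal on Computing*, 1993.
- [SU16] T. Steinke and J. Ullman. Between pure and approximate differential privacy. *Journal of Privacy and Confidentiality*, 2016.
- [WDPRV23] J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe, and N. V. Vinodchandran. Geometry of rounding: Near optimal bounds and a new neighborhood Sperner's lemma. Preprint, 2023.
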